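# Stabilization of 4-manifolds in finite covers, beyond amenability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Freedman, Guth and Murphy proved that if a smooth 5-dimensional s-cobordism has amenable fundamental group, then its covers of degree $d$ become products after $o(d)$ stabilizations by $S^2\times S^2$. We show that for free groups and orientable surface groups a *bounded* number of stabilizations suffices for all finite covers. We extend the bound $o(d)$ to all free products of amenable groups and, under further hypotheses, to iterated splittings over amenable subgroups. The results also hold for any pair of stably diffeomorphic 4-manifolds with equal Euler characteristics. This answers a question of Freedman, Guth and Murphy.

## 1. Introduction

Unless stated otherwise, manifolds are smooth, compact and oriented, and diffeomorphisms and codimension-zero embeddings preserve orientation. Put $X=S^2\times S^2$, and let $N,N'$ be closed connected 4-manifolds. We treat two problems together.

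**Case I.** $W$ is an s-cobordism from $N$ to $N'$. Write $W\#nX$ for its sum with $n$ copies of $X\times[0,1]$ along arcs joining the two ends. Let $n(W)$ be the least $n$ for which $W\#nX$ is a product. It is finite by Quinn [Q].

**Case II.** $W$ is a pair $(N,N')$ with a diffeomorphism $N\#kX\cong N'\#kX$, which we use to identify the fundamental groups. Let $n(W)$ be the least $n$ with $N\#nX\cong N'\#nX$.

In both cases $G=\pi_1N$, and $W_H$ is the cover corresponding to a subgroup $H\le G$ of finite index $d$.

The *cutwidth* of a finite graph is the minimum, over orderings of its vertices, of the largest number of edges leaving an initial segment. For a group $\Gamma$ with a fixed finite generating set, let $w_\Gamma(d)$ be the largest cutwidth of the Schreier graph of a $\Gamma$-set with $d$ elements.

### Previous results

To my knowledge, the best previous bounds are those of Freedman, Guth and Murphy [FGM], all in Case I. They bound $n(W_H)$ by a constant times the cutwidth ("sweepout width") of the Schreier graph of $H$. They deduce that $n(W_H)=o(d)$ for amenable $G$, and that $n(W_H)$ is bounded for $G=\mathbb Z$.

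For $\mathbb Z^2$ their bound is $O(\sqrt d)$. Nonabelian free groups and hyperbolic surface groups have expanders among their Schreier graphs. For those covers the bound is no better than the trivial $O(d)$.

Hambleton [Ha] gives uniform stabilization bounds for topological classification up to s-cobordism, but these do not trivialize the s-cobordism. The topological s-cobordism theorem is unavailable for nonabelian free groups, and the preprint [O] announces that disc embedding fails for them.

### New results

The following theorems hold in both cases. Constants may depend on $W$ but not on $H$.

**Theorem A.** *If $G=G_1*\cdots*G_s$, then every subgroup $H$ of finite index $d$ satisfies*
$$n(W_H)\le C\Big(1+\sum_{i=1}^s w_{G_i}(d)\Big).$$
*In particular:*

1. *If $G$ is free, or a free product of finite and cyclic groups, then $\sup_H n(W_H)<\infty$.*
2. *If $G$ is a free product of amenable groups, then $n(W_H)=o(d)$, uniformly in $H$.*

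For closed oriented manifolds, the main theorem of [FGM] is Case I of (2) with one factor.

**Theorem B.** *If $G$ is the fundamental group of a closed orientable surface of genus $g\ge1$, then $\sup_H n(W_H)<\infty$.*

For the next theorem, let $K$ be a normal subgroup of $G$. Say that $(G,K)$ has *height $0$* if $G$ is a free product of finitely many finitely presented amenable groups. Say that it has *height at most $h+1$* if $G$ is the fundamental group of a finite graph of groups such that:

- each edge group is finitely generated and amenable, and meets $K$ trivially;
- for each vertex group $G_v$, the pair $(G_v,K\cap G_v)$ has height at most $h$.

We call such an iterated splitting an *amenable hierarchy*.

**Theorem C.** *Let $H_1\ge H_2\ge\cdots$ be normal subgroups of $G$ of finite indices $d_i\to\infty$, with intersection $K$. Suppose that $(G,K)$ has an amenable hierarchy. Suppose also that either all its edge groups have cohomological dimension at most $2$, or $[N]$ maps to $0$ in $H_4(G;\mathbb Z)$.*

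*If the universal cover of $N$ is not spin, then $n(W_{H_i})=o(d_i)$. Without this condition, $o(d_i)$ stabilizations suffice if both $S^2$-bundles over $S^2$ are allowed.*

For example, limit groups have hierarchies with cyclic edge groups [S]. So Theorem C applies to every normal chain with trivial intersection in a nontrivial limit group.

**Corollary D.** *Let $f:N\to N'$ be any homeomorphism. The Case II bounds in Theorems A–C hold for the covers of $N$ and $N'$ that correspond under $f$.*

Question 1.6 of [FGM] asks whether the bound $o(d)$ holds for amenable $G$ when the Kirby–Siebenmann invariant of $f$ is nonzero. Corollary D answers yes for orientable manifolds. Section 7 shows that the answer is no for nonorientable ones.

I do not know whether $n(W_H)=o(d)$ for all groups, and I prove no lower bounds.

The idea of reusing a few copies of $X$ many times comes from [FGM]. The new idea is to use them to change the covering map itself. We keep the total space fixed and alter the map in many small steps, until its Schreier graph has small cutwidth. The total cost is the maximum of the costs of the steps.

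## 2. Tools

Manifolds $M_0,M_1$ are *stably diffeomorphic* if $M_0\#aX\cong M_1\#bX$ for some $a,b$. We use four published theorems.

**(H) Hudson** [Hu, Theorem 2.1 and Addendum 2.1.2]. Let $M$ be a closed 4-manifold and $L$ a finite disjoint union of copies of $S^1\times D^3$. Every embedding $L\times[0,1]\to M\times[0,1]$ that preserves the two ends is ambient isotopic to a product embedding. The upper end is allowed to move.

**(K) Kreck** [K2, Theorems C and 2]. Let $B\to BSO$ be a fibration. Suppose that two connected 4-manifolds have 2-connected lifts of their stable normal bundles to $B$, and are $B$-bordant relative to their common boundary. Then they are stably diffeomorphic relative to the boundary, compatibly with the identifications of their fundamental groups with $\pi_1B$.

In particular, a closed 4-manifold with fundamental group $G$ and non-spin universal cover is stably determined by its signature and its class in $H_4(G;\mathbb Z)$.

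**(KLT) Kreck–Lück–Teichner** [KLT]. A closed connected 4-manifold with fundamental group $G_1*\cdots*G_s$ is stably diffeomorphic to a sum $M_1\#\cdots\#M_s$ with $\pi_1M_i\cong G_i$.

**(GK) Gabai–Kazez** [GK]. A branched cover of degree $d$ is *simple* if every fibre has at least $d-1$ points. Let $f,f':Y\to\Sigma$ be simple branched covers of closed connected oriented surfaces, of equal degree and both surjective on $\pi_1$. Then $hf=f'\varphi$ for some homeomorphisms $\varphi$ of $Y$ and $h$ of $\Sigma$, with $h$ isotopic to the identity.

We also need a standard property of amenable groups. Its consequence for cutwidth is [FGM, Theorem 1.3]. We include the usual random partition proof.

**Lemma 2.1.** *Let $\Gamma$ be amenable, with $r\ge1$ chosen generators. For every $\epsilon>0$ there is an $\ell$ with the following property. The Schreier graph of any finite $\Gamma$-set $\Omega$ can be cut into components with at most $\ell$ vertices by deleting at most $\epsilon|\Omega|$ edges. Consequently $w_\Gamma(d)=o(d)$.*

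*Proof.* Choose a nonempty finite set $\Phi\subset\Gamma$ with $|a\Phi\triangle\Phi|\le\epsilon|\Phi|/r$ for each generator $a$. For $x\in\Omega$ put
$$R_x=\{(y,i): y\in\Omega,\ 1\le i\le \#\{\gamma\in\Phi:x\gamma=y\}\}.$$
Then $|R_x|=|\Phi|$ and $|R_x\triangle R_{xa}|\le|a\Phi\triangle\Phi|$.

Order $\Omega\times\{1,\dots,|\Phi|\}$ uniformly at random, and colour $x$ by the first element of $R_x$. The ends of an edge get different colours with probability at most $\epsilon/r$. So for some ordering there are at most $\epsilon|\Omega|$ such edges, and we delete them. The points of colour $(y,i)$ lie in $y\Phi^{-1}$, so $\ell=|\Phi|$ works.

Listing the components one after another gives $w_\Gamma(d)\le\epsilon d+r\ell$. ∎

## 3. Strands

### Definitions

Put $J=[0,1]$ in Case I and $J=\{0,1\}$ in Case II. Fix $k\ge1$, and let $P$ be $\#^kX$ with an open ball removed. It is a regular neighbourhood of a simply connected 2-complex, its *spine*. Fix a point $p_0$ of the spine.

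Let $M$ be a closed connected 4-manifold. A *strand* is an embedding
$$e:P\times J\to M\times J,\qquad e^{-1}(M\times\{i\})=P\times\{i\}\quad(i=0,1).$$
Write $\bar e:P\times J\to M$ for its projection, and call the image of $\bar e$ the *shadow* of $e$. In Case II we also require $\bar e(p_0,0)=\bar e(p_0,1)$. Thus in both cases $\bar e$ factors through a compact simply connected complex.

A strand is *vertical* if it has the form $e_0\times\mathrm{id}_J$. A *system* $\mathcal S$ is a finite set of strands with disjoint images. Their shadows may overlap.

Let $W(M,\mathcal S)$ be obtained from $M\times J$ by replacing each strand with $D^4\times J$. In Case I it is a cobordism whose ends are connected and include by $\pi_1$-isomorphisms. In Case II it is a pair of 4-manifolds, which we also call its ends.

In Case II we prove slightly more than was stated. Isotopy classes of framed circles in a 4-manifold correspond to free homotopy classes of loops in its oriented frame bundle. A framed link is determined up to isotopy by the classes of its components. By van Kampen's theorem, exchanging a ball with a punctured sum of copies of $X$ does not change the fundamental group of the frame bundle. So the classes of framed circles in both ends of $W(M,\mathcal S)\#nX$ are identified with those in $M$. We call this pair a *product* if some diffeomorphism between its ends respects this identification.

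In both cases let $n(M,\mathcal S)$ be the least $n$ for which $W(M,\mathcal S)\#nX$ is a product.

Any two ordered collections of $j$ disjoint spanning tubes $D^4\times J$ in $W(M,\mathcal S)$ are ambient isotopic. In Case II this is the disc theorem. In Case I the core arcs are homotopic with their endpoints free in the ends. They are therefore isotopic by general position, and an arc has only one oriented framing up to homotopy.

It follows that stabilization is well defined and preserves products. It also follows that
$$W(M,\mathcal T)\cong W(M,\mathcal S)\,\#\,k(|\mathcal S|-|\mathcal T|)X\qquad\text{for }\mathcal T\subset\mathcal S.\tag{1}$$
In Case II these identifications respect framed circles. By isotopy extension, an isotopy of systems does not change $n(M,\mathcal S)$.

For an integer $q\le|\mathcal S|$, call $\mathcal S$ *$q$-trivial* if
$$n(M,\mathcal S)\le k(|\mathcal S|-q).$$
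A vertical system is $q$-trivial for every $q\le|\mathcal S|$.

### Three lemmas

**Lemma 3.1 (exchange).** *If two systems in $M$ have at least $q$ strands in common, then one is $q$-trivial if and only if the other is.*

*Proof.* Let $\mathcal T$ be their intersection. By (1), each condition says that $W(M,\mathcal T)\#k(|\mathcal T|-q)X$ is a product. ∎

An ordering $e_1,\dots,e_m$ of a system has *overlap at most $w$* if, for each $j$, at most $w$ of the strands $e_l$ with $l>j$ have shadows meeting the shadow of one of $e_1,\dots,e_j$. This property passes to subsystems.

**Lemma 3.2 (sweeping).** *A system of $m$ strands with an ordering of overlap at most $w$ is $(m-w-1)$-trivial.*

*Proof.* Let $e_l^0$ be the vertical strand with the same lower end as $e_l$. Let $\mathcal S_j$ consist of $e_1,\dots,e_j$, together with those $e_l^0$, $l>j$, for which the shadow of $e_l$ misses the shadows of $e_1,\dots,e_j$.

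This is a system with at least $m-w$ strands, and $\mathcal S_j\setminus\{e_j\}\subset\mathcal S_{j-1}$. The system $\mathcal S_0$ is vertical, and $\mathcal S_m$ is the given one. Apply Lemma 3.1 at each step. ∎

**Lemma 3.3 (surgery).**

*(a) If $M'$ is obtained from $M$ by surgery on a framed link disjoint from the shadows, then $n(M',\mathcal S)\le n(M,\mathcal S)$.*

*(b) Remove from $M$ a collection of $d$ balls disjoint from the shadows, and glue in $S^1\times S^3$ minus $d$ balls. The resulting manifold $M^+$ satisfies $n(M,\mathcal S)\le n(M^+,\mathcal S)$.*

*Proof.* (a) Let $L$ be the framed link. Stabilize $W(M,\mathcal S)$ exactly $n(M,\mathcal S)$ times, away from $L\times J$, so that it becomes a product.

In Case I, (H) gives a product structure in which $L\times J$ is vertical. Surgery along it then gives a product.

In Case II, the diffeomorphism between the ends can be isotoped to match the two copies of $L$. It therefore extends over the surgery. Removing $L$ does not change the classes of framed circles, and every framed circle in the surgered manifold can be pushed into the exterior of $L$. Hence the extension respects framed circles.

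(b) Suppose first that the $d$ balls lie in one larger ball that misses the shadows. Then $M^+=M\#d(S^1\times S^3)$, with the sums made inside that ball. Surgery on $d$ circles there recovers $M$, so (a) applies.

In Case II we can always arrange this. Join the balls by a tree that misses the images of the spines, and shrink the strands towards their spines.

In Case I, uniqueness of spanning tubes places the $d$ tubes vertically inside one tube $D^4\times J\subset W(M,\mathcal S)$. The argument for (a) then applies to the $d$ circles, times $J$, in that tube. ∎

### Covers

Each strand has exactly $d$ lifts to a cover $M_H\to M$ of degree $d$. The lifts of $\mathcal S$ form a system $\mathcal S_H$, and $W(M_H,\mathcal S_H)$ is the corresponding cover of $W(M,\mathcal S)$.

Every $W$ in the introduction has the form $W(M,\{e\})$ with $M=N\#kX$. Indeed, identify $W\#kX$ with $M\times J$, and let $e$ be the inserted copy of $P\times J$. In Case II an isotopy of the upper end arranges the condition on $p_0$.

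We will prove Theorems A–C **for all systems**, with $M$ in place of $N$ and $n(M_H,\mathcal S_H)$ in place of $n(W_H)$. Three observations will be used throughout.

**Normalization.** The projections of the sets $e(\text{spine}\times J)$ are compact and have measure zero in $M$. After shrinking the strands, we may therefore assume that the shadows miss a ball.

In that ball we may add a summand $\#^kX$ to $M$, and add the corresponding vertical strand to $\mathcal S$. This changes neither $W(M,\mathcal S)$ nor its covers. Consequently, if $M$ is stably diffeomorphic to $M_1$, we may assume that $M=M_1\#bX$ for some $b$.

**Locality.** A compact subset of the universal cover $\widetilde M$ meets the shadows of only finitely many lifted strands, say $\lambda$. The image in any $M_H$ of any translate of this set then meets the shadows of at most $\lambda$ strands of $\mathcal S_H$.

**Width.** If the Schreier graph of $H$ has cutwidth $w$, then $\mathcal S_H$ has an ordering of overlap at most $C(w+1)$.

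To see this, index the lifts of each strand by $H\backslash G$. By properness of the deck action there is an $R$, independent of $H$, such that intersecting shadows have indices at distance at most $R$. Order the strands by their indices, using an optimal ordering of the vertices. Cut this ordering just after a strand with index $x$. Every strand counted in the overlap has index $x$, or has index within distance $R$ of an edge leaving $\{y:y\le x\}$. There are at most $w$ such edges, and the graph has bounded degree. This proves the claim.

## 4. Free products: proof of Theorem A

By (KLT) and normalization, we may assume $M=M_1\#\cdots\#M_s$ with $\pi_1M_i\cong G_i$. View $M$ as an $s$-times punctured $S^4$ with the punctured manifolds $M_i^\circ$ attached. After an isotopy of this decomposition, the central piece contains a ball missing the shadows. Form the sum with $S^1\times S^3$ there:
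$$M^+=M\#(S^1\times S^3)=Q\cup M_1^\circ\cup\dots\cup M_s^\circ .$$
Here $Q$ is $S^1\times S^3$ minus $s$ balls, and $\pi_1M^+=\langle t\rangle*G_1*\cdots*G_s$.

Let $H$ have index $d$. Remove the $d$ lifts of the chosen ball from $M_H$, and glue in the connected $d$-fold cover of the punctured $S^1\times S^3$. This gives a connected cover $p:V\to M^+$ for which $\widehat Q=p^{-1}(Q)$ is connected. Let $p^*\mathcal S$ denote the lifted system. By Lemma 3.3(b),
$$n(M_H,\mathcal S_H)\le n(V,p^*\mathcal S).\tag{2}$$
We now keep $V$ fixed and change $p$.

Cut $Q$ along a sphere $\{\mathrm{pt}\}\times S^3$ that misses the removed balls. The result is a simply connected block. The cyclic cover $\widehat Q$ is the union of $d$ consecutive lifts $Q_1,\dots,Q_d$ of this block. Let $S_{ij}$ be the boundary sphere of $Q_j$ lying over $\partial M_i^\circ$.

The blocks identify a fibre of $p$ with $\{1,\dots,d\}$. The element $t$ acts by $j\mapsto j+1 \pmod d$. The action of $G_i$ is determined by how the preimage of $M_i^\circ$ is attached to $S_{i1},\dots,S_{id}$.

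**The move.** Fix $i$ and $1\le j<d$. There is a diffeomorphism $\theta$ of $\widehat Q$ such that:

- $\theta$ is supported in $Q_j\cup Q_{j+1}$;
- $\theta$ interchanges $S_{ij}$ and $S_{i,j+1}$, and is the identity near all other boundary spheres of $\widehat Q$;
- $p\theta=p$ near $\partial\widehat Q$.

To construct it, cap off these two spheres with balls, parametrized compatibly with $p$ on collars. Then interchange the two collared balls by the disc theorem, inside the connected interior of the capped union of the two blocks.

Define $p'=p\theta$ on $\widehat Q$ and $p'=p$ elsewhere. This is another covering map $V\to M^+$, with blocks $\theta^{-1}(Q_l)$. Its monodromy on $G_i$ is the old one conjugated by the transposition $(j\ \ j{+}1)$. Its monodromy on $t$ and on the other factors is unchanged.

A strand of $p^*\mathcal S$ whose shadow misses $Q_j\cup Q_{j+1}$ also belongs to $p'^*\mathcal S$. By locality, each block meets at most $\lambda$ shadows, where $\lambda$ does not depend on the covering map. Thus
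$$|p^*\mathcal S\cap p'^*\mathcal S|\ge d|\mathcal S|-2\lambda.\tag{3}$$

**Conclusion.** Adjacent transpositions generate the symmetric group. By repeating the move, we can therefore conjugate the actions of the groups $G_i$ independently, by arbitrary permutations. Choose these permutations so that, for each $i$, at most $w_{G_i}(d)$ edges labelled by generators of $G_i$ leave any initial segment of $\{1,\dots,d\}$. At most two edges labelled $t$ leave such a segment.

The final cover then has cutwidth at most $2+\sum_i w_{G_i}(d)$. By the width observation and Lemma 3.2, its lifted system is $q$-trivial for
$$q=d|\mathcal S|-C_1\Big(1+\sum_i w_{G_i}(d)\Big),$$
where $C_1$ is an integer independent of $H$. Take $C_1\ge2\lambda$. By (3) and Lemma 3.1, every system in the sequence is $q$-trivial, including the first. Now (2) gives
$$n(M_H,\mathcal S_H)\le kC_1\Big(1+\sum_i w_{G_i}(d)\Big).$$

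The first consequence in Theorem A holds because $w_{\mathbb Z}\le2$ and $w_\Gamma$ is bounded for finite $\Gamma$. The second follows from Lemma 2.1. ∎

## 5. Surface groups: proof of Theorem B

Let $G=\pi_1\Sigma$, where $\Sigma$ has genus $g\ge1$. Fix a closed disc $D\subset\Sigma$, and put $\Sigma^\circ=\Sigma\setminus\operatorname{int}D$. We will connect an arbitrary cover to a cyclic cover through branched covers with boundedly many branch points.

### Step 1. A model for $M$

We may assume that
$$M=(\Sigma^\circ\times F)\cup_{S^1\times F}Z,\tag{4}$$
where $F$ is a closed connected surface and $Z$ is simply connected.

To prove this, let $B$ be the normal 1-type of $M$. It fibres over $\Sigma$, with fibre $BSpin$ if $\widetilde M$ is spin and fibre $BSO$ otherwise. Write $\Omega_*^\bullet$ for spin or oriented bordism accordingly.

Over $\Sigma^\circ$ the structure is untwisted, because $H^2(\Sigma^\circ;\mathbb Z/2)=0$. Excision and the vanishing of $\Omega_3^\bullet$ give
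$$\Omega_4(B,B|_D)\cong\Omega_4^\bullet(\Sigma^\circ,\partial\Sigma^\circ)\cong\Omega_2^\bullet,$$
where $[F]\in\Omega_2^\bullet$ corresponds to $[\Sigma^\circ\times F]$. By the exact sequence of the pair, $M$ is $B$-bordant to a manifold of the form (4), with $Z$ mapping to $B|_D$.

Interior surgeries make $Z\to B|_D$ 2-connected. Then $Z$ is simply connected. By van Kampen's theorem the union has fundamental group $G$, and its map to $B$ is 2-connected. Apply (K) and normalization, absorbing extra copies of $X$ into $Z$.

Fix a smooth map $\pi:M\to\Sigma$ that is the projection on $\Sigma^\circ\times F$ and sends $Z$ into $D$. It induces an isomorphism on $\pi_1$.

### Step 2. Systems in branched covers

For each $e\in\mathcal S$, lift $\pi\bar e$ to a map $\tilde e$ into $\widetilde\Sigma\cong\mathbb R^2$. In Case II choose the lift so that its two halves agree at $p_0$. Choose a closed disc $\Delta\subset\widetilde\Sigma$ containing the images of all the maps $\tilde e$. Choose a slightly larger, relatively compact open disc $\Delta'$. The projection $u:\Delta'\to\Sigma$ is at most $\mu$-to-one for some $\mu$.

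Let $f:Y\to\Sigma$ be a connected simple branched cover of degree $d$, with at most $4g$ branch values, all outside $D$. Form the closed connected manifold
$$M_f=Y\times_\Sigma M=(f^{-1}(\Sigma^\circ)\times F)\cup(d\text{ copies of }Z).$$

A *sheet* of $f$ is a lift $v:\Delta\to Y$ of $u|_\Delta$ whose image misses the ramification points. A sheet $v$ and a strand $e\in\mathcal S$ determine a strand in $M_f$. Its projection is $(v\tilde e,\bar e)$, and its $J$-coordinate is that of $e$. Distinct sheets disagree at every point of $\Delta$, so these strands are disjoint. They form a system $\mathcal S_f$. If $f$ is unbranched, this is the usual lifted system.

There are at least $d-8g\mu$ sheets. Indeed, the pullback of $f$ to $\Delta'$ has at most $4g\mu$ branch values. Its monodromy is generated by at most that many transpositions, so it fixes at least $d-8g\mu$ points. Each fixed point gives a sheet.

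**Claim.** *Let $f,f'$ be two such covers of degree $d$, each with exactly $4g$ branch values and each surjective on $\pi_1$. If $q\le(d-8g\mu)|\mathcal S|$, then $\mathcal S_f$ is $q$-trivial if and only if $\mathcal S_{f'}$ is.*

*Proof.* The two domains have the same genus by the Riemann–Hurwitz formula. By (GK), moving the branch values of $f$ along a suitable path in configuration space produces a cover isomorphic to $f'$. The resulting cover depends only on the homotopy class of the path. We may therefore take the path to be smooth and to avoid $D$: make it miss the centre of $D$, and then push it out radially.

Extend the path to a smooth isotopy $h_t$ of $\Sigma$ that is fixed near $D$, and put $f_t=h_tf$. By their explicit description, all the manifolds $M_{f_t}$ are identified with $M_f$.

Fix $t_0$. The image of a sheet of $f_{t_0}$ is compact and misses the ramification points. So the sheet extends to a smooth family of sheets of $f_t$ for $t$ near $t_0$. For such $t$, the system $\mathcal S_{f_{t_0}}$ is thus isotopic to a subsystem of $\mathcal S_{f_t}$. It has at least $q$ strands. By Lemma 3.1, $q$-triviality of $\mathcal S_{f_t}$ is locally constant in $t$, and hence constant.

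Finally, the isomorphism from $f_1$ to $f'$ is a diffeomorphism away from the ramification points. Smooth it in small neighbourhoods of those points that miss all sheets. It then induces a diffeomorphism $M_{f_1}\to M_{f'}$ that matches the two systems. ∎

### Step 3. Adding handles

Let $\gamma_1,\dots,\gamma_{2g}$ be standard generators of $G$. Make the following choices once, independently of $H$:

- a small disc $U\subset\Sigma\setminus D$ around the base point, with its base lift $\widetilde U$;
- disjoint arcs $\alpha_1,\dots,\alpha_{2g}$ in $U$, missing the base point;
- a connected, relatively compact open set $O\subset\widetilde\Sigma$ that contains $\widetilde U$, each $\gamma_j\widetilde U$ and one lift of $D$, and misses all other lifts of $D$.

Let $H$ have index $d\ge2$. In $\Sigma_H=H\backslash\widetilde\Sigma$, the components over $U$ are indexed by $H\backslash G$. For each $j$, slit the components $H$ and $H\gamma_j$ along $\alpha_j$, and reglue them crosswise. If $\gamma_j\in H$, use instead any generator that is not in $H$.

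The result is a simple branched cover $f$ with exactly $4g$ branch values. The image of $f_*$ contains $H$, since loops in $\Sigma_H$ can avoid the slits. It also contains each $\gamma_j\notin H$: follow the lift of $\gamma_j$ and return through the $j$-th slit. So $f_*$ is onto.

In the image of $O$, choose a closed disc $E\subset\Sigma_H$ whose interior contains all the slits and one lift of $D$. It meets no other lift of $D$. The part of $M_H$ over $E$ is a copy of $Z$. The manifold $M_f$ is obtained by replacing this part with
$$Z_+=Z\cup(\Sigma_{2g,2}\times F),$$
where $\Sigma_{2g,2}$ has genus $2g$ and two boundary circles. The pair $Z,Z_+$, with their common boundary, does not depend on $H$.

Let $\mathcal T\subset\mathcal S_H$ consist of the strands coming from sheets that miss $E$. Only finitely many translates of $\Delta$ meet $O$. Hence, for a constant $C_2$,
$$\mathcal T\subset\mathcal S_f,\qquad|\mathcal T|\ge d|\mathcal S|-C_2.$$

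Apply the same construction to the $d$-fold cyclic cover defined by $\gamma_1\mapsto1\in\mathbb Z/d$ and $\gamma_j\mapsto0$ for $j>1$. Call the results $f'$ and $\mathcal T'$. This cover has cutwidth at most $2$, so $\mathcal T'$ has an ordering of bounded overlap. Its shadows miss the modified region, so the same is true in $M_{f'}$.

By Lemma 3.2, $\mathcal T'$ is $q$-trivial in $M_{f'}$ for $q=d|\mathcal S|-C_3$, where $C_3$ is an integer independent of $H$. Take $C_3\ge\max(C_2,\,8g\mu|\mathcal S|)$. Lemma 3.1 shows that $\mathcal S_{f'}$ is $q$-trivial, and the Claim shows that $\mathcal S_f$ is too. A second application of Lemma 3.1 gives
$$n(M_f,\mathcal T)\le k(|\mathcal T|-q).\tag{5}$$

### Step 4. Removing the handles

The surface $\Sigma_{2g,2}$ is obtained from an annulus by $2g$ surgeries on $0$-spheres. The trace of these surgeries, times $F$, gives a bordism from $Z$ to $Z_+$ relative to the boundary. If $Z$ is spin, its spin structure extends over this bordism, because every spin structure on an annulus times $F$ is a product.

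Kill $\pi_1Z_+$ by surgery on circles, using spin framings when $Z$ is spin. The result $Z'$ is simply connected, and it is spin exactly when $Z$ is. By (K), $Z'\#aX\cong Z\#bX$ relative to the boundary, for some $a,b$.

Summing with $X$ is itself surgery on a trivial circle. So surgery on a framed link in $Z_+$ gives $Z\#bX$, where $b$ does not depend on $H$.

This link misses the shadows of $\mathcal T$. Lemma 3.3(a) and (5) give $n(M_H\#bX,\mathcal T)\le k(|\mathcal T|-q)$. By (1),
$$n(M_H,\mathcal S_H)\le b+k(d|\mathcal S|-|\mathcal T|)+k(|\mathcal T|-q)=b+kC_3.$$
This proves Theorem B. ∎

## 6. Hierarchies: proof of Theorem C

We use two closure properties of pairs of height at most $h$.

- They are closed under passing from $(G,K)$ to $(G',K\cap G')$, where $G'$ has finite index. Use Kurosh's theorem at height $0$. At greater heights, use induction and the action on the Bass–Serre tree.
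- Suppose that $G$ is a free product of finitely many groups $G_j$ and a finitely generated free group. If each $(G_j,K\cap G_j)$ has height at most $h$, then so does $(G,K)$. For $h>0$, join the graphs of groups by edges with trivial group, and add loops with trivial group.

Both operations preserve the condition that all edge groups have cohomological dimension at most $2$.

Assume first that $\widetilde M$ is not spin. We induct on the height, for all systems at once. Height $0$ is covered by Theorem A. Suppose that $(G,K)$ has height at most $h+1$, with vertex groups $G_v$ and edge groups $A_\tau$. Let $r$ be the number of edges $\tau$, and fix finite generating sets for the groups $A_\tau$.

**A model for $M$.** The class of $M$ in $H_4(G)$ is the image of some $(z_v)\in\bigoplus_vH_4(G_v)$. If that class is zero, take all $z_v=0$. Otherwise $H_3(A_\tau)=0$ for every $\tau$, and the claim follows from the Mayer–Vietoris sequence.

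Since $\Omega_4^{SO}(BG_v)=\mathbb Z\oplus H_4(G_v)$, surgery provides closed connected manifolds $M_v$ with fundamental group $G_v$ and class $z_v$. Add copies of $\pm\mathbb{CP}^2$, at least one, so that the total signature equals that of $M$. Join the $M_v$ by one tube $S^3\times[0,1]$ for each edge $\tau$, and call the result $M_0$.

For each generator $a$ of $A_\tau$, choose a framed circle $c_{\tau,a}\subset M_0$. It should represent the relator that identifies the two images of $a$ across the tube $\tau$. Surgery on all these circles gives a manifold with fundamental group $G$ and non-spin universal cover. It has the same signature and the same class in $H_4(G)$ as $M$.

By (K) and normalization, we may assume that this manifold is $M$, after absorbing extra copies of $X$ into one $M_v$. By locality, there is a $\lambda$ such that every lift of a surgery region $D^2\times S^2$ to a finite cover meets at most $\lambda$ shadows.

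**Undoing a few surgeries.** Fix $\epsilon>0$, and choose $\ell$ as in Lemma 2.1 for all the groups $A_\tau$. Since $A_\tau\cap K=1$, some $H=H_j$ contains no nontrivial element of any $A_\tau$ of word length at most $2\ell$. Put $d=d_j$.

The manifold $M_H$ is obtained from a connected cover of $M_0$ by surgery on all lifts of the circles $c_{\tau,a}$. For fixed $\tau$, the lifts of the tube are the vertices of the Schreier graph of $A_\tau$ acting on $H\backslash G$. The lifts of the circles $c_{\tau,a}$ are its edges.

Delete at most $\epsilon d$ edges from each of these $r$ graphs, leaving components with at most $\ell$ vertices. Let $M'$ be the result of performing only the surgeries that correspond to the remaining edges.

By van Kampen's theorem, $\pi_1M'$ is the fundamental group of a graph of spaces. Its vertex spaces are the components of the covers of the $M_v$. Its edge spaces are the components of the cut Schreier graphs.

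The fundamental group of each edge space is generated by loops of length at most $2\ell$. Since $H$ is normal, these loops spell elements of $A_\tau\cap H$. They are trivial by the choice of $H$. So each edge space maps trivially on $\pi_1$ to its adjacent vertex spaces. It follows that $\pi_1M'$ is a free product of a finitely generated free group and finitely many conjugates of the groups $G_v\cap H$.

The omitted surgeries give a surjection $\pi_1M'\to H$, which is the inclusion on each of these vertex groups. For $i\ge j$ let $H_i'$ be the preimage of $H_i$, and let $K'$ be the preimage of $K$. The hypotheses of the theorem hold for $M'$ and this chain:

- By the closure properties, $(\pi_1M',K')$ has height at most $h$. The condition on cohomological dimension, if assumed, is inherited.
- The manifold $M'$ has a $\pm\mathbb{CP}^2$ summand, so its universal cover is not spin.
- If all $z_v=0$, then $M_0$ has class zero in the homology of its fundamental group. This persists under finite covers and surgery on circles, so it holds for $M'$.

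**The estimate.** Discard from $\mathcal S_H$ every strand whose shadow meets the region of an omitted surgery. At most $\lambda r\epsilon d$ strands are discarded. The rest form a system $\mathcal S'$ in $M'$.

For $i\ge j$, the manifold $M_{H_i}$ is obtained from $M'_{H_i'}$ by surgery on the lifts of the omitted circles. These circles miss the shadows of $\mathcal S'_{H_i'}$. After the surgery, that system is $\mathcal S_{H_i}$ with at most $\lambda r\epsilon d_i$ strands removed. By (1) and Lemma 3.3(a),
$$n(M_{H_i},\mathcal S_{H_i})\le k\lambda r\epsilon\,d_i+n(M'_{H_i'},\mathcal S'_{H_i'}).$$
By induction, the last term is $o(d_i)$. The constants $k,\lambda,r$ were fixed before $\epsilon$. This proves the first assertion of Theorem C.

For the second assertion, fix $j$. Sum $M_{H_j}$ with one twisted bundle $S^2\tilde\times S^2$, away from the shadows. The first assertion applies to the result. Hence $W_{H_i}$ becomes a product after $d_i/d_j$ twisted stabilizations and $o(d_i)$ untwisted ones. Let $i\to\infty$ and then $j\to\infty$. ∎

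## 7. Homeomorphic manifolds

*Proof of Corollary D.* It suffices to find a stable diffeomorphism that induces $f_*$ on $\pi_1$. The Euler characteristics agree, so it will use equally many copies of $X$ on both sides. Its existence is Gompf's theorem [Go]. We recall the standard bordism argument (see [T]) to make the control on $\pi_1$ explicit.

If $\widetilde N$ is not spin, (K) applies directly. Otherwise, let $B$ be the normal 1-type of $N$. It is pulled back from the topological normal 1-type $B^{\mathrm{Top}}$. Transporting the structure of $N$ along $f$ therefore gives a $B$-structure on $N'$ such that $[N]-[N']$ vanishes in $\Omega_4(B^{\mathrm{Top}})$.

The map $\Omega_q^{Spin}\to\Omega_q^{TopSpin}$ is an isomorphism for $q\le3$. Comparing the spectral sequences with $E^2_{p,q}=H_p(G;\Omega_q)$ shows that $[N]-[N']$ comes from $\Omega_4^{Spin}$. Its signature is zero, so it vanishes. Now apply (K). ∎

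Orientability cannot be dropped. Kreck [K1] showed that $(S^1\tilde\times S^3)\#K3$ and $(S^1\tilde\times S^3)\#11X$ are homeomorphic. Their covers of odd degree $d$ are $(S^1\tilde\times S^3)\#dK3$ and $(S^1\tilde\times S^3)\#11dX$. With any $\mathrm{Pin}^+$ structures, these represent $8$ and $0$ in $\Omega_4^{\mathrm{Pin}^+}=\mathbb Z/16$. So no number of stabilizations by $X$ makes them diffeomorphic.
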